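\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\R}{\mathbb R}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\upharpoonright}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The strength of the $\Pi^1_3$-scale property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $\Pi^1_3$-scale property, unlike $\Pi^1_3$-reduction and $\Pi^1_3$-uniformization, has large cardinal strength. It implies that $\omega_1$ is inaccessible to the reals. So it fails in every $\omega_1$-preserving extension of $L$, and it does not follow from $\Pi^1_3$-uniformization. We also prove a converse to the first instance of the second periodicity theorem: $\bD^1_2$-determinacy is equivalent to the $\bP^1_3$-scale property together with the Baire property for $\bD^1_3$-sets. The Baire property can be replaced by measurability, or by the absence of an uncountable $\bD^1_3$-well-order.
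\end{abstract}

\section{Introduction}

The classical way to uniformize a set in the plane is to construct a scale on it. A scale attaches a sequence of ordinals to each point, and one selects from each section the point whose sequence is least.

\begin{definition}
A norm on $A\subseteq\omega^\omega$ is a map $\psi$ from $A$ to the ordinals. We put $\psi(y)=\infty$ for $y\notin A$. It is a $\Gamma$-norm if the relations $x\in A\land\psi(x)\le\psi(y)$ and $x\in A\land\psi(x)<\psi(y)$ belong to $\Gamma$.

A $\Gamma$-scale on $A$ is a sequence $(\psi_k\mid k<\omega)$ of $\Gamma$-norms, uniformly in $k$, with the following property. If $x_i\in A$, $x_i\to x$, and each sequence $(\psi_k(x_i)\mid i<\omega)$ is eventually constant, then $x\in A$ and $\psi_k(x)\le\lim_i\psi_k(x_i)$ for all $k$. The pointclass $\Gamma$ has the scale property if every set in $\Gamma$ has a $\Gamma$-scale.
\end{definition}

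For a projective pointclass the scale property implies uniformization, uniformization implies reduction, and reduction implies separation for the dual class. In $\ZFC$ the classes $\Pi^1_1$ and $\Sigma^1_2$ have the scale property. In $L$ the pattern stays on the $\Sigma$-side from there on (see \cite{Addison} and \cite[5A]{Moschovakis}). Determinacy changes this at the third level. By Moschovakis' second periodicity theorem \cite{Playful}, $\bD^1_2$-determinacy implies the $\Pi^1_3$-scale property, and $\PD$ implies it for every $\Pi^1_{2n+1}$.

How much determinacy can be recovered from such consequences is the subject of the twelfth Delfino problem (see \cite{Delfino}). Woodin \cite{Woodin} showed that every real has a sharp if all projective sets are measurable, have the Baire property and admit projective uniformizations. Steel \cite{Steel} showed that sharps together with $\Sigma^1_3$-separation yield $\bD^1_2$-determinacy.

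Taken by themselves, however, the structural properties have turned out to be weak. Hoffelner forced $\Sigma^1_3$-separation \cite{Separation}, $\Pi^1_3$-reduction \cite{Reduction} and $\Pi^1_3$-uniformization \cite{Uniformization} over $L$. In \cite{Mixed} he obtained the whole uniformization pattern of the inner model $M_2$ from the consistency of $\ZFC$, and in \cite{Global} he forced $\Pi^1_n$-uniformization for any fixed $n\ge3$. All of these extensions preserve $\omega_1^L$. For the $\Pi^1_3$-scale property, which is the source of the other three properties under determinacy, we are aware of neither a forcing construction nor a lower bound in the literature.

Our first main theorem shows that this is where forcing over $L$ without large cardinals has to stop. A set $A\subseteq\omega_1$ is \emph{$\bD^1_3$ in the codes} if $\{w\in\WO\mid |w|\in A\}$ is $\bD^1_3$.

\begin{theorem}\label{first}
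Assume that $\bP^1_3$ has the scale property. Then $\omega_1$ is weakly inaccessible in $L[A]$ for every $A\subseteq\omega_1$ which is $\bD^1_3$ in the codes. In particular $\omega_1$ is inaccessible in $L[r]$ for every real $r$.
\end{theorem}

The lightface scale property implies the boldface one, so the theorem applies to it as well. Consequently the $\Pi^1_3$-scale property cannot be proved consistent relative to $\ZFC$ alone, unless $\ZFC$ is inconsistent. It fails in the models of $\Pi^1_3$-uniformization from \cite{Uniformization} and \cite{Mixed}, so the two properties are different.

The second main theorem shows that a small amount of regularity raises the lower bound all the way to the hypothesis of Moschovakis' theorem.

\begin{theorem}\label{second}
The following are equivalent.
\begin{enumerate}
\item $\bD^1_2$-determinacy holds.
\item $\bP^1_3$ has the scale property, and every $\bD^1_3$-set has the Baire property.
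\item $\bP^1_3$ has the scale property, and every $\bD^1_3$-set is measurable.
\item $\bP^1_3$ has the scale property, and no uncountable set of reals has a $\bD^1_3$-well-order.
\item $\bP^1_3$ has the scale property, and there is no $\bD^1_3$-well-order of a set of codes for closed nowhere dense sets which cover the reals.
\end{enumerate}
\end{theorem}

The route through \cite{Woodin} assumes both measure and category, for sets beyond the third level. Here one of the two suffices, and only for $\bD^1_3$. We have not been able to drop the regularity assumption from Theorem~\ref{second} altogether. Without it, our lower bound is the inaccessible cardinal of Theorem~\ref{first}.

The proofs study the sets of reals which carry a $\bD^1_3$-well-order. Our starting point is Hoffelner's proof that a $\bD^1_k$-well-order of the reals excludes $\bP^1_k$-reduction \cite[Theorem 2.1]{DelfinoPi}, which reappears as Lemma~\ref{least}. The main new tools are Theorem~\ref{range}, which turns definable ordinals into well-ordered sets of reals, and the dichotomy of Section~4. The reflection arguments are in the style of \cite{HMS}, and the dichotomy is modelled on \cite{KechrisSmall}. We also use Bartoszy\'nski's combinatorial description of category \cite[Section 2.4]{BJ} and a counting argument in the spirit of Todorcevic's oscillation \cite{Todorcevic}. The passage from generic absoluteness to sharps through the covering lemma goes back to \cite{Woodin} and \cite{FMW}.

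Section~2 fixes notation and proves invariant forms of separation and reflection. Section~3 treats well-orderable sets, and Section~4 contains the thinning-out argument. The two main theorems are proved in Sections~5 and~6, and Section~7 lists open questions.

\section{Preliminaries}

We work in $\ZFC$ and write $\R=\omega^\omega$. Finite and countable powers of $\R$ are identified with $\R$ by recursive homeomorphisms. Integers, finite sequences and sets of these are coded by reals. For $\sigma\in\omega^{<\omega}$ let $N_\sigma$ be the basic open set given by $\sigma$. For $S\subseteq\omega^{<\omega}$ let $[S]$ be the set of reals all of whose initial segments lie in $S$. For $Z\subseteq\R$ let $\tr(Z)$ be the set of initial segments of elements of $Z$, so that $[\tr(Z)]$ is the closure of $Z$. The words \emph{bounded} and \emph{dominating} refer to eventual domination $\le^\ast$ on $\omega^\omega$.

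\emph{From now on we assume that $\bP^1_3$ has the scale property.} Fix a real $a$ such that a universal $\Pi^1_3$-set has a $\Pi^1_3(a)$-scale. We write $\Pi,\Sigma,\Delta$ for $\Pi^1_3(a),\Sigma^1_3(a),\Delta^1_3(a)$. Their relativizations to a real $z$ are $\Pi(z),\Sigma(z),\Delta(z)$, and $\bD$ stands for $\bD^1_3$. The class $\Pi$ has the scale property, and this remains true if $a$ is replaced by a real which computes it. So each statement proved for $\Delta$ has a version for $\bD$, and we shall use these versions without comment.

We need the following standard facts (see \cite[3H, 4B, 4D]{Moschovakis}).
\begin{itemize}
\item A $\Pi$-subset of $\R\times\omega$ has a $\Pi$-uniformization.
\item If $R$ is $\Pi$, then so is the relation $\exists v\in\Delta(z)\,R(x,z,v)$.
\item If $\{v\}$ is $\Sigma(z)$, then $v\in\Delta(z)$.
\item A $\Pi$-scale on a $\Delta$-set is a $\Delta$-scale.
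\end{itemize}

Let $G$ be the universal $\Pi$-set of a good parametrization. An \emph{index} for a $\Pi$-set $R$ is an $i\in\omega$ with $x\in R\Leftrightarrow\la i,x\ra\in G$. An index for a $\Sigma$-set is an index for its complement. The closure operations of $\Pi$ act recursively on indices. By the recursion theorem, from an index for a $\Pi$-relation $R(e,x)$ one can compute an $e$ such that $R(e,x)\Leftrightarrow\la e,x\ra\in G$ for all $x$.

Fix a $\Pi$-norm $\varphi$ on $G$, and let $\preccurlyeq$ and $\prec$ be its two $\Pi$-relations:
\[
p\preccurlyeq q\Leftrightarrow p\in G\land\varphi(p)\le\varphi(q),\qquad
p\prec q\Leftrightarrow p\in G\land\varphi(p)<\varphi(q).
\]
If at least one of $p,q$ is in $G$, then $p\preccurlyeq q$ is equivalent to $\neg(q\prec p)$.

\begin{definition}
A property $\Phi$ of sets is \emph{hereditary} if it passes to subsets. It is \emph{$\Pi$ on $\Sigma$} if for every $\Sigma$-set $S$ the set $\{t\mid\Phi(S_t)\}$ is $\Pi$, with an index computable from an index for $S$.
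\end{definition}

We use three properties which are hereditary and $\Pi$ on $\Sigma$.
\begin{itemize}
\item For $A\subseteq\R^2$, $\Phi_{\rm wf}(A)$ says that there is no sequence $(x_n)$ with $x_{n+1}\ne x_n$ and $(x_{n+1},x_n)\in A$ for all $n$.
\item For $S\subseteq\omega^{<\omega}$ and a fixed $\Delta$-set $Q$, $\Phi_Q(S)$ says that $[S]\subseteq Q$.
\item For $S\subseteq\omega^{<\omega}$, $\Phi_{\rm nd}(S)$ says that every finite sequence has an extension outside $S$. It implies that $[S]$ is nowhere dense.
\end{itemize}

Let $\equiv$ be a $\Delta$-equivalence relation on a $\Delta$-set $X$. A set $S\subseteq X\times\R$ is \emph{constant at $t$} if $S_{t'}=S_t$ for all $t'\equiv t$. A \emph{pair} consists of a $\Sigma$-subset and a $\Pi$-subset of $X\times\R$. It \emph{defines $A$ at $t$} if both of its members have the section $A$ at every $t'\equiv t$. The next lemma is an effective form of invariant separation and of the first reflection theorem.

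\begin{lemma}\label{reflection}
\begin{enumerate}
\item From indices for a $\Sigma$-set $S$ and a $\Pi$-set $U$ one can compute a pair with the following property. Whenever $S$ and $U$ are constant at $t$ and $S_t\subseteq U_t$, the pair defines at $t$ a set $A$ with $S_t\subseteq A\subseteq U_t$.
\item Let $\Phi$ be hereditary and $\Pi$ on $\Sigma$. From an index for a $\Sigma$-set $S$ one can compute a pair with the following property. Whenever $S$ is constant at $t$ and $\Phi(S_t)$ holds, the pair defines at $t$ a set $A\supseteq S_t$ with $\Phi(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i$ and $j$ be the indices for $S$ and $U$. For $p\in X\times\R$ put
\[
p\in D^\Pi(S)\Leftrightarrow\la j,p\ra\preccurlyeq\la i,p\ra,\qquad
p\in D^\Sigma(S)\Leftrightarrow\neg(\la i,p\ra\prec\la j,p\ra).
\]
If $S_t\subseteq U_t$, the sections of these two sets at $t$ agree and lie between $S_t$ and $U_t$. Now let $S^0=S$ and
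\[
S^{n+1}=\{(t,x)\mid\exists t'\equiv t\ (t',x)\in D^\Sigma(S^n)\}.
\]
The indices of these sets are recursive in $n$. If $t$ is as in the statement, then by induction every $S^n$ is constant at $t$, and $S^n_t\subseteq D^\Sigma(S^n)_{t'}\subseteq S^{n+1}_t\subseteq U_t$ for all $t'\equiv t$. Hence the pair $(\bigcup_nD^\Sigma(S^n),\bigcup_nD^\Pi(S^n))$ defines $\bigcup_nS^n_t$ at $t$.

(2) Let $i$ be the index for $S$. By the recursion theorem there is an $e$ such that
\[
\la e,t\ra\in G\Leftrightarrow\Phi(S^\ast_t),\quad\text{where}\quad
S^\ast_t=\{x\mid\neg(\la i,t,x\ra\prec\la e,t\ra)\}.
\]
Suppose $\Phi(S_t)$. If $\la e,t\ra$ were not in $G$, we would have $S^\ast_t=S_t$, and therefore $\la e,t\ra\in G$. So $\la e,t\ra\in G$. It follows that $\Phi(S^\ast_t)$ holds and that $S_t\subseteq S^\ast_t=\{x\mid\la e,t\ra\preccurlyeq\la i,t,x\ra\}$. The $\Pi$-set
\[
U=\{(t,x)\mid\forall t'\equiv t\ \la e,t'\ra\preccurlyeq\la i,t',x\ra\}
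\]
is constant at every $t$. For $t$ as in the statement we have $S_t\subseteq U_t\subseteq S^\ast_t$. Apply (1) and use that $\Phi$ is hereditary.
\end{proof}

\section{Small sets}

\begin{definition}
A set of reals is \emph{small} if it is contained in the field of a $\bD$-well-order.
\end{definition}

Well-orders are taken to be reflexive, so their fields are $\bD$ too. Countable unions and finite products of small sets are small. The proof of the next lemma is the argument of \cite[Theorem 2.1]{DelfinoPi}.

\begin{lemma}\label{least}
Let $Y$ be the field of a $\Delta(z)$-well-order $\le_Y$.
\begin{enumerate}
\item The least element of a nonempty $\Delta(z)$-subset of $Y$ is in $\Delta(z)$.
\item If $R$ is $\Delta(z)$, then so are $\exists y\in Y\,R(x,y)$ and $\forall y\in Y\,R(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B\subseteq Y$ be $\Delta(z)$ with least element $m$. The set
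\[
F=\{t\in B\mid\neg\exists v\in\Delta(z,t)\,(v\in B\land v<_Yt)\}
\]
is $\Sigma(z)$ and contains $m$. Suppose it has a second element, and let $s$ be the least one above $m$. Then $\{m\}=\{t\in F\mid t<_Ys\}$ is $\Sigma(z,s)$. So $m\in\Delta(z,s)$, which contradicts $s\in F$. Hence $F=\{m\}$ and $m\in\Delta(z)$.

(2) By (1), the $\Sigma(z)$-statement $\exists y\in Y\,R(x,y)$ is equivalent to the $\Pi(z)$-statement $\exists y\in\Delta(z,x)\,(y\in Y\land R(x,y))$.
\end{proof}

\begin{definition}
Let $Q'\subseteq Q\subseteq\R$. We call $Q'$ \emph{wild in $Q$} if there is no small family $\mathcal F$ of subsets of $\omega^{<\omega}$ with $Q'\subseteq\bigcup_{S\in\mathcal F}[S]\subseteq Q$.
\end{definition}

\begin{lemma}\label{wild}
There is a $\Pi^1_2(a)$-set $P$ such that every $Q'\subseteq P\times\R$ which projects onto $P$ is wild in $P\times\R$.
\end{lemma}

\begin{proof}
The relation $v\notin\Delta(z)$ is $\Sigma$. Write it as $\exists v'\,(z,v,v')\in P$, where $P$ is $\Pi^1_2(a)$. Suppose that $\mathcal F$ witnesses that $Q'$ is not wild. Choose $z$ such that $\mathcal F$ lies in the field $Y$ of a $\Delta(z)$-well-order.

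Consider the set of those $S\in Y$ for which $[S]$ is contained in $P\times\R$ and has a point with first coordinate $z$. This set is $\Delta(z)$. It is nonempty, since some real is not in $\Delta(z)$. By Lemma~\ref{least} it has a member $S\in\Delta(z)$. The leftmost triple $(v,v',g)$ with $(z,v,v',g)\in[S]$ is a $\Pi^1_1(S,z)$-singleton, so it is in $\Delta(z)$. But $(z,v,v')\in P$ implies $v\notin\Delta(z)$.
\end{proof}

The norms of a scale give us ordinals. These are represented by the classes of a prewellorder, and there need not be a $\bD$ way to pick a real from each class. The following theorem says that the reals which can be read off from such ordinals nevertheless form a small set.

\begin{theorem}\label{range}
Let $\le$ be a $\Delta$-prewellorder of a $\Delta$-set $X$, and let $c:X\to\R$ be a $\Delta$-function which is constant on each class of $\le$. Then the range of $c$ is small.
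\end{theorem}

\begin{proof}
Let $\equiv$ be the equivalence relation of $\le$. The \emph{ranking} of a well-ordered set of reals $(R,\le_R)$ is the relation
\[
\{(x,y)\mid x\in R\land(y\notin R\lor x\le_Ry)\}.
\]
We call $R$ its domain. One ranking is contained in another if and only if the second well-order end-extends the first. So the union of a chain of rankings is a ranking. Every ranking satisfies $\Phi_{\rm wf}$.

\begin{claim}
From an index for a $\Sigma$-set $S\subseteq X\times\R^2$ one can compute a pair with the following property. Whenever $S$ is constant at $t$ and $S_t$ is a ranking, the pair defines at $t$ a ranking which contains $S_t$ and has $c(t)$ in its domain.
\end{claim}

Let $t$ be as in the claim. Lemma~\ref{reflection}(2) gives a pair which defines at $t$ a relation $V\supseteq S_t$ with $\Phi_{\rm wf}(V)$. Put
\[
U=\{x\mid\forall y\ne x\ ((x,y)\in V\lor(y,x)\in V)\}.
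\]
This is the section of a $\Pi$-set which is constant at $t$. It contains the domain $\{x\mid(x,x)\in S_t\}$ of $S_t$. By Lemma~\ref{reflection}(1) we get a pair which defines at $t$ a set $R'$ between this domain and $U$.

Off the diagonal, $V$ is total on $R'$ and well-founded, so it well-orders $R'$. If $c(t)\notin R'$, add $c(t)$ as a new largest element. The ranking of the resulting well-order is a Boolean combination of $V$, $R'$, equality and the graph of $c$, so we can compute a pair which defines it at $t$. It contains $S_t$, because $(x,y)\in S_t$ implies $x\in R'$ and $(x,y)\in V$. None of the computations of indices depends on $t$. This proves the claim.

By the recursion theorem there is a $\Sigma$-set $W\subseteq X\times\R^2$ which is the $\Sigma$-member of the pair that the claim computes from
\[
S=\{(t,x,y)\mid\exists t'<t\ (t',x,y)\in W\}.
\]
By induction along $\le$, the set $W$ is constant at each $t\in X$, and $W_t$ is a ranking which contains all $W_{t'}$ for $t'<t$ and has $c(t)$ in its domain. Indeed, the induction hypothesis makes $S_t$ the union of a chain of rankings, and $S$ is constant at $t$ by definition.

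So $\bigcup_{t\in X}W_t$ is a ranking in $\Sigma$ whose domain contains the range of $c$. The claim, applied to a one-point space in place of $X$, extends it to a ranking in $\Delta$. The restriction of that ranking to its domain is the desired well-order.
\end{proof}

\begin{corollary}\label{image}
The image of a small set under a $\bD$-function with $\bD$ domain is small. The set $\R$ is not small.
\end{corollary}

\begin{proof}
The first statement is the case of Theorem~\ref{range} in which $\le$ is a well-order. If $\R$ were small, then so would be the family of all $\tr(\{x\})$, and no set would be wild. This contradicts Lemma~\ref{wild}.
\end{proof}

\section{Thinning out}

\subsection{The kernel}

Given a set with a scale, we remove each class of the scale whose closure is negligible, and repeat this with what is left. Either a kernel survives, or the whole set is covered by a small family of negligible closed sets. The recursion theorem lets us carry out the whole process in one step.

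\begin{lemma}\label{kernel}
Let $\Phi$ be $\Phi_Q$ or $\Phi_{\rm nd}$, and let $C$ be a $\Delta$-set. For $m<\omega$ let $q_m,\pi_m:C\to\R$ be functions and let $\le_m$ be a prewellorder of $C$, all of them $\Delta$ uniformly in $m$. Write $c\sim_mc'$ if $q_m(c)=q_m(c')$ and $c\le_mc'\le_mc$. Then there is a $\Sigma$-set $K\subseteq C$ with the following properties.
\begin{enumerate}
\item If $c\in K$ and $m<\omega$, then $\Phi$ fails for $\tr\{\pi_m(c')\mid c'\in K,\ c'\sim_mc\}$.
\item If $C'\subseteq C\setminus K$ is $\bD$, then there are small families $\mathcal F_{m,u}$ ($m<\omega$, $u\in\R$) of sets satisfying $\Phi$ such that for every $c\in C'$ there are $m$ and $S\in\mathcal F_{m,q_m(c)}$ with $\pi_m(c)\in[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the recursion theorem choose $e$ such that $\la e,c\ra\in G$ if and only if $c\in C$ and $\Phi(S(c,m))$ holds for some $m$, where
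\[
S(c,m)=\tr\{\pi_m(c')\mid c'\in C,\ c'\sim_mc,\ \neg(\la e,c'\ra\prec\la e,c\ra)\}.
\]
Let $K=\{c\in C\mid\la e,c\ra\notin G\}$. If $c\in K$, the last condition in the display says that $c'\in K$. This gives (1).

Let $C'$ be as in (2). On $C'$ the ordinal $\rho(c)=\varphi(\la e,c\ra)$ is defined, and it induces a $\bD$-prewellorder. By uniformization on $\omega$ there is a $\bD$-function $c\mapsto m(c)$ on $C'$ such that $\Phi(S(c,m(c)))$ holds. Fix $m$ and $u$, and let
\[
X=\{c\in C'\mid m(c)=m,\ q_m(c)=u\}.
\]
Prewellorder $X$ first by $\le_m$ and then by $\rho$. For $c\in X$ the set $S(c,m)$ depends only on the class of $c$, it satisfies $\Phi$, and $\pi_m(c)\in[S(c,m)]$. By Lemma~\ref{reflection}(2) there is a $\bD$-function on $X$, constant on classes, which assigns to $c$ a superset of $S(c,m)$ satisfying $\Phi$. Let $\mathcal F_{m,u}$ be its range. It is small by Theorem~\ref{range}.
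\end{proof}

\subsection{Trees from wild sets}

\begin{lemma}\label{tree}
Let $Q'\subseteq Q$ be $\bD$-sets such that $Q'$ is wild in $Q$. Let $C\subseteq(Q')^\omega\times\omega^\omega$ be a $\bD$-set which projects onto $(Q')^\omega$. Then there are integers $n_s$ and points $x_{s^\frown i}\in Q'$, for $s\in\omega^{<\omega}$ and $i<\omega$, such that the following hold with $D_s=\{x_{s^\frown i}\mid i<\omega\}$.
\begin{enumerate}
\item If $N_\sigma$ meets $D_s$, then the closure of $D_s\cap N_\sigma$ is not contained in $Q$.
\item For every $b\in\omega^\omega$ the pair $\bigl((x_{b\res(m+1)}\mid m<\omega),(n_{b\res m}\mid m<\omega)\bigr)$ belongs to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\psi_k)$ be a $\bD$-scale on $C$, and write the elements of $C$ as $c=(\vec x,z)$. We apply Lemma~\ref{kernel} to $\Phi_Q$, with pairs $(m,k)$ in place of $m$. Let $q_{m,k}(c)=\vec x\res m$ and $\pi_{m,k}(c)=\vec x(m)$. Let $\le_{m,k}$ compare the tuples
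\[
\bigl(z\res(m+1),\ \vec x(m)\res k,\ \psi_0(c),\dots,\psi_m(c)\bigr)
\]
lexicographically, where finite sequences are coded by integers.

Suppose that $K$ is empty, and apply clause (2) of that lemma to $C'=C$. As $Q'$ is wild, we can recursively choose $\vec x(m)\in Q'$ outside of $[S]$ for all $S$ in the small family $\bigcup_k\mathcal F_{(m,k),\vec x\res m}$. There is a $z$ with $(\vec x,z)\in C$, and this contradicts clause (2). So $K\ne\emptyset$.

We choose $c_s\in K$ by recursion on $s$, starting with any $c_\emptyset$. Given $c_s=(\vec x,z)$ with $|s|=m$, let $n_s=z(m)$ and
\[
Z_s=\{\pi_{m,0}(c')\mid c'\in K,\ c'\sim_{m,0}c_s\}.
\]
Choose $c_{s^\frown i}\in K$ with $c_{s^\frown i}\sim_{m,0}c_s$ such that the points $x_{s^\frown i}=\pi_{m,0}(c_{s^\frown i})$ are dense in $Z_s$.

If $x_{s^\frown i}\in N_\sigma$, then $Z_s\cap N_\sigma$ is the projection of the $\sim_{m,|\sigma|}$-class of $c_{s^\frown i}$ in $K$. So its closure is not contained in $Q$, which gives (1). For $b\in\omega^\omega$ the points $c_{b\res m}$ converge to the pair displayed in (2), and every $\psi_k$ is eventually constant along this sequence. Hence the limit is in $C$.
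\end{proof}

\subsection{Category}

Let (H) be the following statement.
\begin{itemize}
\item[(H)] There is no small family $\mathcal F$ of sets satisfying $\Phi_{\rm nd}$ such that $\R=\bigcup_{S\in\mathcal F}[S]$.
\end{itemize}
By Corollary~\ref{image} it makes no difference whether (H) is stated for $\omega^\omega$, for a basic open set or for $2^\omega$.

We also recall a standard consequence of the theorems of Kuratowski--Ulam and Fubini.
\begin{itemize}
\item[(KU)] If all $\bD$-sets have the Baire property and all classes of a $\bD$-prewellorder are meager, then its field is meager. The same holds for measure.
\end{itemize}
Indeed, otherwise let $M$ be the shortest nonmeager initial segment. Each set $\{x\mid x\le y\}$ with $y\in M$ is meager. So the order on $M$ and its converse are meager subsets of the plane, and they cover $M\times M$.

\begin{lemma}\label{category}
Assume (H).
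\begin{enumerate}
\item Every $\bD$-set has the Baire property.
\item If $D\subseteq\R\times\R$ is $\bD$, then so is $\{(t,\sigma)\mid D_t\text{ is comeager in }N_\sigma\}$.
\item Every small set is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\psi_k)$ be a $\bD$-scale on $D$. Apply Lemma~\ref{kernel} to $\Phi_{\rm nd}$ and $C=D$, with $q_m(t,y)=t$ and $\pi_m(t,y)=y$. The order $\le_m$ compares the tuples $(y\res m,\psi_0(t,y),\dots,\psi_m(t,y))$. If $K_t=\emptyset$, then $D_t$ is covered by a small family of nowhere dense sets.

If $K_t\ne\emptyset$, then $D_t$ is comeager in some basic open set. To see this, note that every $\sim_m$-class of $K_t$ is somewhere dense. Start with a class $Z_0$ which is dense in $N_{\sigma_0}$, and play the Banach--Mazur game below $\sigma_0$. Suppose that $Z_k$ is a $\sim_{m_k}$-class, dense in $N_{\sigma_k}$, and that the opponent plays $\tau\supseteq\sigma_k$. Pick $y_k\in Z_k\cap N_\tau$ and $m_{k+1}>\max(m_k,|\tau|)$. Let $Z_{k+1}$ be the $\sim_{m_{k+1}}$-class of $y_k$ in $K_t$, and answer with a $\sigma_{k+1}\supsetneq\tau$ such that $Z_{k+1}$ is dense in $N_{\sigma_{k+1}}$. The outcome of the game is $\lim_ky_k$. All norms stabilize along $(y_k)$, so the outcome lies in $D_t$.

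By (H), for any $\bD$-set $B$ and any $\sigma$, one of $B\cap N_\sigma$ and $N_\sigma\setminus B$ is not covered by a small family of nowhere dense sets. By the above, that set is comeager in a basic open subset of $N_\sigma$. This proves (1).

If $D_t$ is nonmeager, then by (1) it is comeager in a basic open set. By (H) it is then not covered by a small family of nowhere dense sets. So $D_t$ is nonmeager if and only if $K_t\ne\emptyset$, which is a $\bS^1_3$-condition on $t$. Now $D_t$ is comeager in $N_\sigma$ if and only if $D_t\cap N_\tau$ is nonmeager for all $\tau\supseteq\sigma$, and also if and only if $N_\sigma\setminus D_t$ is meager. This proves (2).

For (3) we may assume that $Y$ is the field of a $\bD$-well-order and consists of increasing functions. For $y\in Y$ let $M_y$ be the meager set of all $r\in2^\omega$ which have a $1$ in $[n,n+y(n)]$ for almost all $n$. By Lemma~\ref{least}, the set $M=\bigcup_{y\in Y}M_y$ is $\bD$, and so is the prewellorder of $M$ given by the least $y$ with $r\in M_y$. By (KU), $M$ is meager. So there are $r_0\in2^\omega$ and $k_0<k_1<\cdots$ such that each $r\in M$ agrees with $r_0$ on only finitely many of the intervals $[k_i,k_{i+1})$ (see \cite[Theorem 2.2.4]{BJ}).

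Let $y\in Y$, and suppose that $y(k_i)\ge k_{i+1}$ for infinitely many $i$. Copy $r_0$ on infinitely many pairwise nonadjacent intervals with this property and write $1$ everywhere else. The result lies in $M_y$, which is impossible. Hence $y(n)<k_{i+2}$ for almost all $i$ and all $n\in[k_i,k_{i+1})$. So $Y$ is bounded.
\end{proof}

\section{Proof of the first main theorem}

\subsection{Informal discussion of the idea}

Lemma~\ref{tree} can be read as a game. At each move the first player names an integer $n_s$ and a countable set $D_s$ which accumulates outside $Q$, and the second player picks a point of $D_s$. The lemma says that the first player can keep the play inside $C$, although all we know about $C$ is that every sequence of points has \emph{some} companion $z$.

We shall define sets $C$ for which this is absurd. A small set of tests turns each sequence of points into a small set of integer sequences, and $C$ asks $z$ to differ from all of them. Such a $z$ exists because the set is small. But the strategy of the first player is a countable object. So the second player can fix a single test which distinguishes enough points in every $D_s$, and then spell out $z$.

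Suitable tests exist if a small set contains codes for arbitrarily large countable ordinals. Their construction depends on how the small sets sit inside $\omega^\omega$, so we first sort out the possibilities.

\subsection{Three alternatives}

Two functions are \emph{eventually different} if they agree only finitely often. Fix $\ell:\omega\to\omega$ which takes each value infinitely often.

When we deal with unbounded or dominating small sets, we may enlarge their members and assume that each member $u$ is strictly increasing with $u(0)>0$. For such a $u$ put $u_0=0$ and $u_{i+1}=u(u_i)$. We call the sets $[u_i,u_{i+1})$ the \emph{intervals of $u$}.
\begin{itemize}
\item[$(\ast)$] If $F$ is increasing and $u\not\le^\ast F\circ F$, then $u_{i+1}>F(u_i)$ for infinitely many $i$.
\end{itemize}
For otherwise $u(n)\le u_{i+2}\le F(F(u_i))\le F(F(n))$ for all large $i$ and all $n\in[u_i,u_{i+1})$.

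\begin{lemma}\label{alternatives}
At least one of the following holds.
\begin{itemize}
\item[(I)] Every small set is bounded.
\item[(II)] There is a small set $Y$ with the following two properties.
\begin{itemize}
\item[(a)] For all infinite sets $V_0,V_1,\ldots\subseteq\omega$ there is an $h\in Y$ which maps every $V_n$ onto $\omega$.
\item[(b)] For all $f_0,f_1,\ldots\in\omega^\omega$ there is an $e\in Y$ which is eventually different from every $f_n$.
\end{itemize}
\item[(III)] Some small set is unbounded, no small set is dominating, and for every small set there is a function eventually different from all its members.
\end{itemize}
\end{lemma}

\begin{proof}
The arguments are those of \cite[Section 2.4]{BJ}. We include them to show that only $\bD$-images of small sets occur. Assume that (I) and (III) fail. By Lemma~\ref{category}(3), (H) fails.

\emph{Step 1. There is a small set $Y_0$ such that every function is eventually different from some member of $Y_0$.} Suppose not. Then for every small set there is a function which agrees infinitely often with each of its members. We derive (H). Let a small family of closed nowhere dense sets $N\subseteq2^\omega$ be given. Let $\sigma_N(k)$ be the first binary string $\sigma$ such that for no $\tau\in2^k$ does an element of $N$ extend $\tau^\frown\sigma$. Let $F_N$ be the least increasing function with $F_N(k)\ge k+|\sigma_N(k)|$.

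By assumption there is a $u$ with $u\not\le^\ast F_N\circ F_N$ for all $N$. By $(\ast)$ each set $E_N=\{i\mid u_{i+1}>F_N(u_i)\}$ is infinite. Let $g_N(k)$ code the restriction of $i\mapsto\sigma_N(u_i)$ to the first $k+1$ elements of $E_N$. Let $g$ agree infinitely often with every $g_N$. We may assume that each $g(k)$ codes a function with a domain of size $k+1$ whose value at $i$ is a binary string of length at most $u_{i+1}-u_i$. Choose pairwise distinct $i_k$ in the domain of $g(k)$. Let $r\in2^\omega$ be such that for each $k$ the string $g(k)(i_k)$ appears in $r$ starting at position $u_{i_k}$. Then $r$ lies in no $N$. This proves (H), a contradiction.

\emph{Step 2. Property (b).} Split $\omega$ into sets $J_k$ of size $k+1$, and identify $\omega^{J_k}$ with $\omega$. For $e\in Y_0$ let $e'(k)=e\res J_k$. Given $f_0,f_1,\ldots$, define $f$ so that for $n\le k$ it agrees with $f_n(k)\in\omega^{J_k}$ at the $n$-th point of $J_k$. If $e$ is eventually different from $f$, then $e'$ is eventually different from every $f_n$. So $\{e'\mid e\in Y_0\}$ satisfies (b).

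\emph{Step 3. Property (a).} Since (I) and (III) fail, there is a small set $Y_1$ such that either $Y_1$ is dominating, or every function agrees infinitely often with some member of $Y_1$.

In the first case let $h_u$ have the constant value $\ell(i)$ on the $i$-th interval of $u\in Y_1$. Given the sets $V_n$, there is a $u\in Y_1$ such that each $V_n$ meets almost all intervals of $u$. Then $h_u$ maps each $V_n$ onto $\omega$.

In the second case we define $h_f$ for $f\in Y_1$ in stages. Suppose that $f(k)$ codes a list of $k+1$ pairs $(v,l)$, where $l\in\omega$ and $v\subseteq\omega$ has size $(k+1)^2$. At stage $k$, for each pair in turn, we take the least point of $v$ at which $h_f$ is still undefined and give it the value $l$. There is always such a point, as at most $(k+1)^2$ points are used in the stages up to and including $k$. If $f(k)$ codes no such list, we do nothing. In the end the remaining points get the value $0$. Given the sets $V_n$, enumerate all pairs $(V_n,l)$. Let $g(k)$ code the first $k+1$ of them, with each $V_n$ cut down to $(k+1)^2$ elements. If $f$ agrees with $g$ infinitely often, then $h_f$ maps each $V_n$ onto $\omega$.

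The union of the sets from Steps 2 and 3 witnesses (II).
\end{proof}

\begin{lemma}\label{notthree}
Alternative (III) is false.
\end{lemma}

\begin{proof}
Assume (III). Let $Y$ be unbounded and the field of a $\bD$-well-order. Let $Q\subseteq2^\omega$ be the set of infinite subsets of $\omega$. If $[S]\subseteq Q$, then $[S]$ is compact, and a bound for the increasing enumerations of its members can be computed from $S$ by a $\bD$-function. No small set is dominating, so $Q$ is wild in $Q$.

For a finite $v\subseteq\omega$ let $o(u,v)$ be the number of intervals of $u$ which meet $v$. Let $C$ consist of all $(\vec x,z)\in Q^\omega\times\omega^\omega$ such that for all $u,d\in Y$
\[
z(m)\ne\ell\bigl(o(u,\vec x(m)\cap d(m))\bigr)\quad\text{for almost all }m.
\]
This set is $\bD$ by Lemma~\ref{least}. It projects onto $Q^\omega$ by Corollary~\ref{image} and (III). Let $x_s$, $n_s$ and $D_s$ be given by Lemma~\ref{tree}.

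Call a finite set in the closure of $D_s$ an \emph{$s$-stem}. By Lemma~\ref{tree}(1) there are $s$-stems. If $v$ is an $s$-stem and $v\subseteq p\in\omega$, then there is an $x\in D_s$ with $x\cap p=v$. This $x$ is infinite, so Lemma~\ref{tree}(1), applied to a small enough neighborhood of $x$, gives an $s$-stem $v'\supsetneq v$ with $v'\cap p=v$.

There are only countably many pairs $(s,v)$. So there is an increasing $F$ such that for each of them and all large $p$ we can take $v'\subseteq F(p)$. Choose $u\in Y$ with $u\not\le^\ast F\circ F$. By $(\ast)$, every $s$-stem $v$ extends to an $s$-stem $v'$ such that $v'\setminus v$ is nonempty and lies in a single interval of $u$ above $v$. Then $o(u,v')=o(u,v)+1$. Repeating this, we find for every $s$ an $s$-stem $v_s$ with $\ell(o(u,v_s))=n_s$.

As $Y$ is unbounded, there is a $d\in Y$ such that every $s$ has an extension $t=s^\frown(0,\dots,0)$ with $v_t\subseteq d(|t|)$. For such a $t$ there is an $i$ with $x_{t^\frown i}\cap d(|t|)=v_t$. So we can build a branch $b$ such that for infinitely many $m$
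\[
n_{b\res m}=\ell\bigl(o(u,x_{b\res(m+1)}\cap d(m))\bigr).
\]
This contradicts Lemma~\ref{tree}(2).
\end{proof}

\subsection{Small sets of countable ordinals}

\begin{lemma}\label{ladder}
If $Y\subseteq\WO$ is small, then $\sup\{|w|\mid w\in Y\}<\omega_1$.
\end{lemma}

\begin{proof}
Suppose not. After enlarging it, we have a set $Y$ which is the field of a $\bD$-well-order and such that $Y_0=Y\cap\WO$ contains codes for arbitrarily large countable ordinals. By Lemmas~\ref{alternatives} and~\ref{notthree}, (I) or (II) holds. If (II) holds, we may assume that $Y$ witnesses it.

Let $P$ be the set from Lemma~\ref{wild}, and let $Q=P\times\R$. By Shoenfield's theorem there is a $\Sigma_1$-formula $\theta$ such that $x\notin P$ if and only if $L_\alpha[a,x]\models\theta(a,x)$ for some countable $\alpha$, or equivalently for all large countable $\alpha$. For $w\in\WO$ the statement $L_{|w|}[a,x]\not\models\theta(a,x)$ is $\Sigma^1_1(a)$, uniformly in $w$ and $x$. So there is a tree $T$ on $\omega^3$ whose sections $T(w,x)$, for $w\in\WO$, behave as follows.
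\begin{itemize}
\item If $x\in P$, then $T(w,x)$ has a branch.
\item If $x\notin P$, then $T(w,x)$ has no branch once $|w|$ is large enough.
\end{itemize}
For $x\in P$ let $f(w,x)$ be the leftmost branch of $T(w,x)$. The function $f$ is $\bD$. Compactness gives the following.
\begin{itemize}
\item[$(\ast\ast)$] If $y_i\in P$, $y_i\to y$ and $T(w,y)$ has no branch, then for some $j$ the set $\{f(w,y_i)(j)\mid i<\omega\}$ is infinite.
\end{itemize}

In both cases below we apply Lemma~\ref{tree} to a set $Q'\subseteq Q$ which projects onto $P$. Such a set is wild in $Q$. Each $D_s$ then contains a sequence $(y_{s,i},g_{s,i})$, $i<\omega$, which converges to a point $(y_s,g_s)$ with $y_s\notin P$. There are only countably many $s$. So in both cases we can fix $w^\ast\in Y_0$ such that no $T(w^\ast,y_s)$ has a branch. By $(\ast\ast)$ there are $j_s$ such that all the sets
\[
V_s=\{f(w^\ast,y_{s,i})(j_s)\mid i<\omega\}
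\]
are infinite.

\medskip
\noindent\emph{Case 1. Alternative (I) holds.} Let
\[
Q'=\{(x,g)\in Q\mid\forall w\in Y_0\ f(w,x)\le^\ast g\}.
\]
This set is $\bD$, and it projects onto $P$ by Corollary~\ref{image} and (I). For $w\in Y_0$ and $(x,g)\in Q'$ let $k_w(x,g)$ be the least $k$ such that $f(w,x)(j)\le g(j)+k$ for all $j$. Let $C$ consist of all $(\vec x,z)\in(Q')^\omega\times\omega^\omega$ such that
\[
\forall w\in Y_0\ \exists m\ \ k_w(\vec x(m))\le z(m).
\]
Again $C$ is $\bD$, and it projects onto $(Q')^\omega$ by (I). Apply Lemma~\ref{tree} and choose $w^\ast$ as above.

For each $s$ the numbers $g_{s,i}(j_s)$ are bounded in $i$, since the functions $g_{s,i}$ converge. As $V_s$ is infinite, $k_{w^\ast}$ is unbounded on $D_s$. So there is a branch $b$ with $k_{w^\ast}(x_{b\res(m+1)})>n_{b\res m}$ for all $m$. This contradicts Lemma~\ref{tree}(2).

\medskip
\noindent\emph{Case 2. Alternative (II) holds.} Let $Q'=Q$. For $w\in Y_0$, $h,e\in Y$ and $(x,g)\in Q$ let $k_{w,h,e}(x,g)$ be the maximum of the set
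\[
\{f(w,x)(j)\mid j<\omega,\ h(f(w,x)(j))=e(j)\},
\]
or $0$ if this set has no maximum. Let $C$ consist of all $(\vec x,z)\in Q^\omega\times\omega^\omega$ such that
\[
\forall w\in Y_0\ \forall h,e,h'\in Y\ \exists m\ \ h'\bigl(k_{w,h,e}(\vec x(m))\bigr)\ne z(m).
\]
This set is $\bD$. For a fixed $\vec x$ only a small set of reals $z$ is excluded. As $\R$ is not small, $C$ projects onto $Q^\omega$. Apply Lemma~\ref{tree} and choose $w^\ast$ as above.

By (a) there is an $h\in Y$ which maps each set $V_s\setminus n$, $n<\omega$, onto $\omega$. By (b) there is an $e\in Y$ which is eventually different from $h\circ f(w^\ast,x)$ for all of the countably many points $(x,g)\in\bigcup_sD_s$. So for these points the displayed set is finite. For all $s$ and $n$ there is an $i$ such that $v=f(w^\ast,y_{s,i})(j_s)$ satisfies $v\ge n$ and $h(v)=e(j_s)$. For this $i$ we get $k_{w^\ast,h,e}(y_{s,i},g_{s,i})\ge n$.

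Thus $k_{w^\ast,h,e}$ takes infinitely many values on each $D_s$. By (a) there is an $h'\in Y$ such that $h'\circ k_{w^\ast,h,e}$ maps each $D_s$ onto $\omega$. So there is a branch $b$ with $h'(k_{w^\ast,h,e}(x_{b\res(m+1)}))=n_{b\res m}$ for all $m$. This contradicts Lemma~\ref{tree}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Let $A$ be $\bD$ in the codes. For a real $r$, every real of $L[A,r]$ lies in $L_\eta[A\cap\xi,r]$ for some countable $\xi$ and $\eta$, by condensation. Map a triple $(w_0,w_1,w_2)\in\WO^3$ to the real at position $|w_2|$ in the canonical well-order of $L_{|w_1|}[A\cap|w_0|,r]$, or to the zero sequence if there is none. The set of integers whose rank in $w_0$ belongs to $A$ is a $\bD$-function of $w_0$, so this map is $\bD$. It depends only on the three ordinals. By Theorem~\ref{range} the set $\R\cap L[A,r]$ is small, and Lemma~\ref{ladder} gives $\omega_1^{L[A,r]}<\omega_1$.

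If $\omega_1$ were the successor of a cardinal $\mu$ in $L[A]$, this would fail for a real $r$ which codes $\mu$. So $\omega_1$ is a regular limit cardinal in $L[A]$.
\end{proof}

\section{The second main theorem}

We first obtain sharps from (H). The scale gives dense sets which guarantee that a countable set of ordinals collapses to a cardinal of $L[r]$. Theorem~\ref{first} gives an inner model which contains these dense sets and has enough cardinals for the covering lemma to apply.

\begin{lemma}\label{sharps}
If (H) holds, then $r^\#$ exists for every real $r$.
\end{lemma}

\begin{proof}
Let $B$ be the $\Pi^1_2(r)$-set of all prewellorders of $\omega$ whose length is a cardinal of $L[r]$. Let $(\psi_k)$ be a $\bD$-scale on $B$. Suppose that $\beta<\omega_1$ is an infinite cardinal of $L[r]$. Give $\beta^\omega$ the product of the discrete topologies, and for $g\in\beta^\omega$ let
\[
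x_g=\{(i,j)\mid g(i)\le g(j)\}.
\]
The map $g\mapsto x_g$ is continuous, and the length of $x_g$ is the order type of the range of $g$. Hence $x_g\in B$ for comeager many $g$.

Let $O^\beta_k$ be the set of all $s\in\beta^{<\omega}$ such that $\psi_k(x_g)=\psi_k(x_{g'})<\infty$ for comeager many $(g,g')\in N_s\times N_s$. By the Kuratowski--Ulam theorem this means that $\psi_k(x_g)$ has a constant ordinal value on a comeager subset of $N_s$. By Lemma~\ref{category}(1) and (KU), every element of $\beta^{<\omega}$ has an extension in $O^\beta_k$.

\begin{claim}
If $g\in\beta^\omega$ has an initial segment in each $O^\beta_k$, then $x_g\in B$.
\end{claim}

Say $g\res n_k\in O^\beta_k$, with constant value $\gamma_k$. For each $n$ choose $g_n\in N_{g\res n}$ such that $x_{g_n}\in B$ and $\psi_k(x_{g_n})=\gamma_k$ whenever $n_k\le n$. Comeager many elements of $N_{g\res n}$ are like this. Then $x_{g_n}\to x_g$ and all norms stabilize, so $x_g\in B$. This proves the claim.

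Let $A\subseteq\omega_1$ code $r$ and, by G\"odel pairing, the set of all triples $(\beta,k,s)$ with $\beta$ as above and $s\in O^\beta_k$. A code for $\beta$ identifies $\beta^\omega$ with $\omega^\omega$. So by Lemma~\ref{category}(2) the set $A$ is $\bD$ in the codes. By Theorem~\ref{first} the ordinals
\[
\nu=\aleph_\omega^{L[A]}\quad\text{and}\quad\beta=(\nu^+)^{L[A]}
\]
are countable, and $\beta$ is a cardinal of $L[r]$.

The sequence $(O^\beta_k\mid k<\omega)$ belongs to $L[A]$, and $\beta$ is regular and uncountable there. So there is an ordinal $\bar\beta$ with $\nu<\bar\beta<\beta$ such that for every $k$, each $s\in\bar\beta^{<\omega}$ has an extension in $O^\beta_k\cap\bar\beta^{<\omega}$. In $V$ the ordinal $\bar\beta$ is countable. Hence there is a surjection $g:\omega\to\bar\beta$ with an initial segment in each $O^\beta_k$. By the claim, $\bar\beta$ is a cardinal of $L[r]$.

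Thus $\nu$ is a singular cardinal of $L[A]$ with $(\nu^+)^{L[r]}<(\nu^+)^{L[A]}$. By Jensen's covering lemma \cite[Corollary 18.32]{Jech}, relativized to $r$ and applied in $L[A]$, the sharp of $r$ exists in $L[A]$, and therefore in $V$.
\end{proof}

The last ingredient is the following result of Steel, relativized to a real.

\begin{theorem}[{\cite[Corollary 7.14]{Steel}}]\label{steel}
Suppose that every real has a sharp. Let $z$ be a real such that $\Sigma^1_3(x)$ has the separation property for every $x\ge_Tz$. Then $\Delta^1_2(z)$-determinacy holds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{second}]
Assume (1). The scale property for $\bP^1_3$ follows from \cite{Playful}. By a theorem of Martin, $\bP^1_2$-determinacy holds (see \cite{KechrisSolovay}). So all $\bS^1_3$-sets are measurable, have the Baire property and have the perfect set property (see \cite[Section 27]{Kanamori}). This gives (2) and (3). The field of an uncountable $\bD$-well-order would contain a perfect set, and (KU) in that perfect set would give a contradiction. So (4) holds too.

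The second half of (5) is (H). It follows from (4) by the Baire category theorem. Now let $\mathcal F$ be a $\bD$-well-ordered family of codes for closed nowhere dense sets. By Lemma~\ref{least} the union of these sets is $\bD$, and so is its prewellorder by the first set containing a given point. So (2) implies (H), by (KU).

Assume (3), and work in $2^\omega$. By \cite{PR} there are Borel families $(N'_x)$ and $(M'_x)$ which are bases of the null and of the meager ideal, and continuous functions $e$ and $f$, such that $N'_{e(x)}\subseteq N'_y$ implies $M'_x\subseteq M'_{f(y)}$. By Kond\^o's theorem there is a $\Pi^1_1$-function, in a parameter, which assigns to each code $S$ of a closed nowhere dense set an $x(S)$ with $[S]\subseteq M'_{x(S)}$. By (KU) for measure, the set $\bigcup_{S\in\mathcal F}N'_{e(x(S))}$ is null, so it is contained in some $N'_y$. Then $\bigcup_{S\in\mathcal F}[S]\subseteq M'_{f(y)}$ is meager. So (3) implies (H) as well.

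Finally assume (5). By Lemma~\ref{sharps} every real has a sharp. For every $x\ge_Ta$ the class $\Pi^1_3(x)$ has the scale property, so $\Sigma^1_3(x)$ has the separation property. By Theorem~\ref{steel}, $\Delta^1_2(z)$-determinacy holds for every $z\ge_Ta$. This is (1).
\end{proof}

\section{Open questions}

The first question is whether the regularity assumption in Theorem~\ref{second} is needed at all. In a counterexample $\omega_1$ would be inaccessible to the reals, while a $\bD^1_3$-well-ordered family of nowhere dense sets would cover the real line.

\begin{question}
Does the $\bP^1_3$-scale property alone imply $\bD^1_2$-determinacy?
\end{question}

Sections~2--4 work at every level $n\ge3$, with $\Pi^1_{n-1}$ in place of $\Pi^1_2$. Lemma~\ref{ladder}, however, uses that a $\Pi^1_2$-set is the intersection of a decreasing $\omega_1$-sequence of analytic sets. So our argument does not apply to the higher levels at which uniformization is forced in \cite{Global}.

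\begin{question}
Is there an $n\ge4$ such that the $\Pi^1_n$-scale property holds in some $\omega_1$-preserving extension of $L$?
\end{question}

Theorem~\ref{second} is the first level of a version of the twelfth Delfino problem for scales.

\begin{question}
Suppose that every $\bP^1_{2n+1}$ has the scale property and that all projective sets have the Baire property. Does $\PD$ hold?
\end{question}

\begin{thebibliography}{99}

\bibitem{Addison} J. Addison, \textit{Some consequences of the axiom of constructibility}, Fundamenta Mathematicae 46 (1959), pp. 337--357.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \textit{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Delfino} A. Caicedo and B. L\"owe, \textit{The fourteen Victoria Delfino problems and their status in the year 2019}, in: Large Cardinals, Determinacy and Other Topics, The Cabal Seminar, Volume IV, Cambridge University Press.

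\bibitem{FMW} Q. Feng, M. Magidor and W. H. Woodin, \textit{Universally Baire sets of reals}, in: Set Theory of the Continuum, Springer, 1992, pp. 203--242.

\bibitem{HMS} L. Harrington, D. Marker and S. Shelah, \textit{Borel orderings}, Transactions of the AMS 310 (1988), pp. 293--302.

\bibitem{Separation} S. Hoffelner, \textit{Forcing the $\Sigma^1_3$-separation property}, Journal of Mathematical Logic 22 (2), 2022.

\bibitem{Reduction} S. Hoffelner, \textit{Forcing the $\Pi^1_3$-reduction property and a failure of $\Pi^1_3$-uniformization}, Annals of Pure and Applied Logic 174 (8), 2023.

\bibitem{Uniformization} S. Hoffelner, \textit{Forcing the $\Pi^1_n$-uniformization property}, arXiv:2103.11748.

\bibitem{Mixed} S. Hoffelner, \textit{Forcing upper $\Sigma$-uniformization in the presence of lower $\Pi$-reduction or uniformization}, arXiv preprint, November 2025.

\bibitem{DelfinoPi} S. Hoffelner, \textit{On a local variant of the 12th Delfino problem -- the $\Pi$-side}, arXiv:2606.13210, version of November 2026.

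\bibitem{Global} S. Hoffelner, \textit{Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in forcing extensions of $L$}, arXiv:2611.37334.

\bibitem{Jech} T. Jech, \textit{Set Theory}, Third Millennium Edition, Springer, 2003.

\bibitem{Kanamori} A. Kanamori, \textit{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{KechrisSmall} A. Kechris, \textit{On a notion of smallness for subsets of the Baire space}, Transactions of the AMS 229 (1977), pp. 191--207.

\bibitem{KechrisSolovay} A. Kechris and R. Solovay, \textit{On the relative consistency strength of determinacy hypotheses}, Transactions of the AMS 290 (1985), pp. 179--211.

\bibitem{Playful} Y. Moschovakis, \textit{Uniformization in a playful universe}, Bulletin of the AMS 77 (1971), pp. 731--736.

\bibitem{Moschovakis} Y. Moschovakis, \textit{Descriptive Set Theory}, second edition, Mathematical Surveys and Monographs 155, AMS, 2009.

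\bibitem{PR} J. Pawlikowski and I. Rec\l aw, \textit{Parametrized Cicho\'n's diagram and small sets}, Fundamenta Mathematicae 147 (1995), pp. 135--155.

\bibitem{Steel} J. Steel, \textit{The Core Model Iterability Problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem{Todorcevic} S. Todorcevic, \textit{Partition Problems in Topology}, Contemporary Mathematics 84, AMS, 1989.

\bibitem{Woodin} W. H. Woodin, \textit{On the consistency strength of projective uniformization}, in: Proceedings of the Herbrand Symposium, North-Holland, 1982, pp. 365--384.

\end{thebibliography}
\end{document}
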